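# Sharp ramification bounds for tensor products of function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen and Shi proved that if $L,M$ are finite extensions of $K=\mathbb C(t)$ and $L\otimes_KM$ is a field of genus $0$, then $L$ or $M$ has at most four branch points. We lower four to three, apart from pairs of Lattès type and exactly seven ramification patterns of degree at most $6$. In arbitrary genus $g$, we show that the bound four still holds as soon as one of the two degrees exceeds $2g+4$. This threshold is sharp for every even $g\ge2$. We also determine the optimal degree-independent bound in every genus. No computer calculation is used.

## 1. Introduction

Let $L,M$ be finite extensions of $K=\mathbb C(t)$, of degrees $\ell,m$ and genera $g_L,g_M$. Let $r(L)$ be the number of branch points of $L/K$. We call $(L,M)$ a *pair of genus $g$* if $L\otimes_KM$ is a field of genus $g$.

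### Previous results

For pairs of genus zero, Im, Larsen and Zhan [ILZ] proved $\min(r(L),r(M))\le5$. Larsen and Shi [LS] improved $5$ to $4$ by a computer-assisted argument, and showed that Lattès maps attain $4$. This is the best bound I know of that holds in all degrees.

Other results restrict the degrees or the maps.

* Pakovich [P] proved $g\ge(g_M-1)(\ell-1)+1+m/84$ when the Galois closure of $L$ has genus greater than $1$. For $g_M=0$ this gives information only when $m>84(\ell-2)$.
* Kallal, Lipman and Wang [KLW] treat irreducible curves $A(x)=B(y)$ of genus at most $1$, for rational functions $A,B$, in sufficiently large degree.
* Zieve and collaborators [Z] announced a solution of the same low-genus problem for polynomials.

### New results

Say that $L$ is of *Lattès type* if it has genus zero, exactly four branch points, and no ramification index greater than $2$. We also need the following ramification types. Exponents denote repetition, and indices equal to $1$ are omitted.

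| type | degree | $x_1$ | $x_2$ | $x_3$ | $x_4$ |
|---|---|---|---|---|---|
| 1 | 4 | $[4]$ | $[2]$ | $[2]$ | $[2]$ |
| 2 | 4 | $[2^2]$ | $[3]$ | $[2]$ | $[2]$ |
| 3 | 5 | $[5]$ | $[2^2]$ | $[2]$ | $[2]$ |
| 4 | 6 | $[4,2]$ | $[3^2]$ | $[2]$ | $[2]$ |
| 5 | 6 | $[2^3]$ | $[3^2]$ | $[3]$ | $[2]$ |
| 6 | 6 | $[2^3]$ | $[3^2]$ | $[2^2]$ | $[2]$ |
| 6′ | 6 | $[2^3]$ | $[3^2]$ | $[2]$ | $[2^2]$ |

**Theorem A.** Let $(L,M)$ be a pair of genus zero. Then $\min(r(L),r(M))\le3$, unless $L$ and $M$ have the same four branch points and one of the following holds:

1. both are of Lattès type;
2. after numbering the branch points and possibly interchanging $L$ and $M$, their types are
$$(1,1),\ (2,2),\ (3,3),\ (4,4),\ (5,5),\ (2,6)\ \text{ or }\ (6,6').$$

Each of these seven patterns occurs over any four distinct points.

**Theorem B.** Let $(L,M)$ be a pair of genus $g$ with $r(L),r(M)\ge r\ge5$. Then
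$$g\ \ge\ \frac{(r-3)^2}{2(r-1)}\,\max(\ell,m)-(r-3).$$
For every odd $r\ge5$, equality holds for pairs of arbitrarily large degree.

In particular, every pair of genus $g$ satisfies
$$\max(\ell,m)>2g+4\quad\Longrightarrow\quad\min(r(L),r(M))\le4,$$
and $2g+4$ cannot be lowered for any even $g\ge2$.

**Theorem C.** Let $\beta(g)$ be the maximum of $\min(r(L),r(M))$ over all pairs of genus $g$. Then
$$\beta(0)=4,\qquad\beta(1)=\beta(2)=5,\qquad\beta(3)=6,\qquad\beta(g)=2\lfloor g/2\rfloor+2\quad(g\ge4).$$

The equality $\beta(0)=4$ is the theorem of [LS], which our proofs do not use. Theorem A overlaps with [KLW] in sufficiently large degree, and with [Z] for polynomials (types 1 and 3). Its new content is the complete list for all rational functions in all degrees.

Several tools are borrowed. Counting unramified places, and using Galois subfields of genus zero, both appear in [LS]. Orbifolds are used for such problems in [P]. Applying Scott's inequality to a symmetric square is a standard device. Lemma 1 is an elementary form of the Hodge-index property of the quadratic form behind Katz's index of rigidity [K].

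## 2. Preliminaries

Fix a finite set $\Sigma\subset\mathbb P^1$ containing all branch points under discussion. The group $\Gamma=\pi_1(\mathbb P^1\setminus\Sigma)$ has standard generators $\sigma_x$, $x\in\Sigma$, with product $1$. All representations of $\Gamma$ are complex, finite-dimensional and have finite image. Put
$$R_x(V)=\operatorname{codim}V^{\sigma_x},\qquad h(V)=\sum_xR_x(V)-2\dim V,\qquad q(V)=h(V\otimes V).$$
The function $h$ is additive. Scott's inequality [S] states that
$$h(V)\ge-2\dim V^\Gamma.\tag{1}$$

Let $P_L$ be the permutation representation on the sheets of $L$. Riemann–Hurwitz says $h(P_L)=2g_L-2$. The algebra $L\otimes_KM$ is a field if and only if $P_L$ and $P_M$ share no nontrivial irreducible constituent. For an intermediate field $E\subset L$, write $P_L\ominus P_E$ for the orthogonal complement of $P_E$ in $P_L$.

Let $e_1,\dots,e_{c_x}$ be the ramification indices of $L$ over $x$. Put $R_x=R_x(P_L)=\ell-c_x$, and let $a_x$ be the number of indices equal to $1$. Then
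$$a_x+2R_x=\ell+\sum_{e_j\ge3}(e_j-2)\ \ge\ \ell.\tag{2}$$
Write $e'_k,S_x,b_x$ for the corresponding data of $M$. The product of an $e$-cycle and an $e'$-cycle has $\gcd(e,e')$ orbits. Hence
$$h(P_L\otimes P_M)=m(2g_L-2)+\sum_x\sum_{j,k}\bigl(e'_k-\gcd(e_j,e'_k)\bigr)\ \ge\ m(2g_L-2)+\sum_xa_xS_x.\tag{3}$$
For a pair of genus $g$, the left side is $2g-2$. The same formula holds with $L$ and $M$ interchanged.

A *signature* is a function $f:\Sigma\to\mathbb Z_{\ge1}$. Put
$$|f|=\#\{x:f_x>1\},\qquad\chi(f)=2-\sum_x(1-1/f_x).$$
Suppose $\chi(f)>0$, so that $|f|\le3$. Call $f$ *bad* if $|f|=1$, or if $|f|=2$ and its two nontrivial values differ. Otherwise call $f$ *spherical*.

Classically, a spherical $f$ determines a unique Galois extension $F_f/K$ with ramification indices $f_x$. It has genus zero and degree $2/\chi(f)$, and its group is a finite subgroup of $\mathrm{PGL}_2(\mathbb C)$.

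For $V\neq0$, let $\pi_x(V)$ be the vector of eigenvalue multiplicities of $\sigma_x$ on $V$, divided by $\dim V$.

**Lemma 1.** If $V,W$ are self-dual of dimensions $n,n'>0$, then
$$\frac{2h(V\otimes W)}{nn'}=\frac{q(V)}{n^2}+\frac{q(W)}{n'^2}+\sum_x\|\pi_x(V)-\pi_x(W)\|^2.$$
In particular, $h(V\otimes W)\ge\sqrt{q(V)q(W)}$ if $q(V),q(W)\ge0$.

*Proof.* By self-duality,
$$h(V\otimes W)/(nn')=-2+\sum_x\bigl(1-\langle\pi_x(V),\pi_x(W)\rangle\bigr).$$
Apply this also to $(V,V)$ and $(W,W)$, and expand the squares. The last assertion follows from the inequality of arithmetic and geometric means. ∎

## 3. Proof of Theorem A

In §§3.1–3.2, $L$ has genus zero and $r(L)\ge4$. Thus $\sum R_x=2\ell-2$. A *piece* of $L$ is a nonzero self-dual subrepresentation of $P_L$ with no invariant vectors. We will classify the $L$ that have no piece with $q>0$.

### 3.1. Two pieces

At a branch point $x$, put $d_x=\gcd_je_j$ and
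$$\varepsilon_x=\sum_{j,k}\bigl(e_k-\gcd(e_j,e_k)\bigr)=\sum_{j<k}\bigl(e_j+e_k-2\gcd(e_j,e_k)\bigr).$$
Call $x$ *homogeneous* if all $e_j$ are equal, that is, if $\varepsilon_x=0$.

**Lemma 2.** At any branch point, dropping the subscript $x$:

* (a) $\varepsilon\ge aR$, with equality if and only if all indices greater than $1$ are equal.
* (b) If $a\ge2$, then $\varepsilon\ge\ell-2$. If $a\ge4$ and $R\ge2$, then $\varepsilon\ge2\ell-8$, and equality forces all $e_j\le2$.
* (c) If $d=1$, then $\varepsilon\ge R$ and $\varepsilon\ge(\ell-1)/2$.
* (d) If the point is not homogeneous, then $\varepsilon\ge\ell/3$.

*Proof.* (a) The unordered pairs containing an index $1$ contribute exactly $aR$.

(b) Use (a), (2), and respectively $(a-2)(R-1)\ge0$ and $(a-4)(R-2)\ge0$.

(c) Let $\mu_\zeta$ be the multiplicity of the eigenvalue $\zeta$ on $P_L$. Then $\varepsilon=\sum_{\zeta\ne1}\mu_\zeta(c-\mu_\zeta)$. If $d=1$, then $\mu_\zeta<c$ for all $\zeta\ne1$, so $\varepsilon\ge R$. The second bound follows from (2) if $a\le1$, and from (b) otherwise.

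(d) Divide all indices by $d$ and apply (c) to the resulting partition. This gives $\varepsilon\ge(\ell-d)/2$, and $d\le\ell/3$. ∎

Since $R_x/\ell\ge1-1/d_x$, we have $\sum(1-1/d_x)<2$. So at most three points have $d_x>1$. Define a Galois extension $F/K$ as follows.

* If there are three such points, $F$ is the extension with signature $(d_x)$.
* If there are two, say $x$ and $y$, then $F$ is the cyclic extension of degree $\gcd(d_x,d_y)$ unramified outside them.
* Otherwise $F=K$.

Put $N=[F:K]$. In the first case $N\ge4$, with equality only for $(2,2,2)$. By Abhyankar's lemma $LF/L$ is unramified. Since $g_L=0$, it follows that $F\subset L$.

**Lemma 3.** The piece $V_L=P_L\ominus P_F$ satisfies $q(V_L)=\sum\varepsilon_x-2\ell+2N$.

*Proof.* It is nonzero because $r(F)\le3$. By (3), $q(P_L)=\sum\varepsilon_x-2\ell$. Since $L\otimes_K F\cong L^N$ and $F\otimes_K F\cong F^N$, we have $h(P_L\otimes P_F)=q(P_F)=-2N$. Now expand $q(V_L)$. ∎

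Suppose next that some $\sigma_{x_0}$ is a transposition. Its conjugates generate a product of symmetric groups, acting on blocks of a common size at least $2$. There may be just one block. Let $U\subset P_L$ consist of the vectors with sum zero on every block.

**Lemma 4.** The piece $U$ is irreducible. Let $\mu$ be the sum over $x$ of the multiplicity of $-1$ as an eigenvalue of $\sigma_x$ on $U$. Let $\tau$ be the total number of $2$-cycles of the $\sigma_x$ with $x\ne x_0$. Then
$$q(U)\ge\mu-4\qquad\text{and}\qquad\mu\ge1+\tau/2.$$

*Proof.* The summands of $U$ belonging to the different blocks are pairwise nonisomorphic irreducible representations of the product of symmetric groups. The group $\Gamma$ permutes them transitively, so $U$ is irreducible. By (1), $h(\mathrm{Sym}^2U)\ge-2$.

The blocks define a subfield $E$ of genus zero with $U=P_L\ominus P_E$, so $h(U)=0$. The difference $\dim(\mathrm{Sym}^2U)^{\sigma_x}-\dim(\Lambda^2U)^{\sigma_x}$ is the sum of the multiplicities of $1$ and $-1$ on $U$. Therefore
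$$h(\Lambda^2U)-h(\mathrm{Sym}^2U)=\mu-h(U)=\mu.$$
This gives $q(U)\ge\mu-4$.

A $2$-cycle inside a block, such as $\sigma_{x_0}$, contributes $1$ to $\mu$. Any other $2$-cycle joins two blocks that $\sigma_x$ interchanges. On their union $\sigma_x$ has $c\ge2$ cycles, all of even length. These two blocks contribute $c-1\ge c/2$ to $\mu$. Summing gives the second bound. ∎

### 3.2. Extensions with no positive piece

Define *type 7* to be the degree $6$ type $[6],[2^3],[2],[2]$.

**Proposition 5.** If every piece of $L$ has $q\le0$, then $L$ is of Lattès type or, after numbering its branch points, of one of the types 1–7.

*Proof.* Throughout this proof, "point" means branch point. Lemma 3 gives
$$\sum\varepsilon_x\le2\ell-2N.\tag{4}$$
Summing (2) over the points gives
$$\sum a_x=(r(L)-4)\ell+4+w,\qquad w=\sum_x\sum_{e_j\ge3}(e_j-2).\tag{5}$$

First assume $\ell\ge7$. By Lemma 2(d), every point with $\varepsilon_x\le2$ is then homogeneous.

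**Case I: some $\sigma_{x_0}$ is a transposition.** The other points have total $\varepsilon$ at most $\ell+2-2N\le\ell$. We distinguish two situations.

(α) *Another point $y$ has $a_y\ge2$.* Then $\varepsilon_y\ge\ell-2$. Hence $N\le2$ and the remaining points are homogeneous. There are therefore exactly two of them, say $z,z'$, and $N=\gcd(d_z,d_{z'})$.

If $R_y=1$, Riemann–Hurwitz gives $c_z+c_{z'}=4$. Then $N\ge\ell/3>2$, a contradiction.

If $R_y\ge2$ and $a_y\ge3$, the inequalities $a_yR_y\le\ell\le a_y+2R_y$ leave only
$$(a_y,R_y,\ell)=(3,2,7),\ (4,2,8),\ (3,3,9).$$
Here $\ell$ is a prime power, so $N\ge2$. This forces $a_yR_y\le\ell-2$, which is false. Hence $a_y=2$.

(β) *Every other point has $a_x\le1$.* At most two have $a_x=1$, because $3(\ell-1)/2>\ell$. Thus $\sum a_x\le\ell$, and (5) gives $r(L)=4$.

In both situations there are exactly three points besides $x_0$, and their monodromy elements have $a\le2$ fixed points in total. By Riemann–Hurwitz they have $\ell+3$ cycles in total. Summing $3-e$ over these cycles gives
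$$2a+\tau=9+\sum_{e>3}(e-3).$$
Lemma 4 gives $\tau\le6$. So $a=2$ and the last sum is at most $1$. In particular, every homogeneous point has index $2$ or $3$.

In (α), we have $R_y\le\ell/2$, and the two homogeneous indices are $2,2$ or $2,3$. Riemann–Hurwitz gives respectively $2\ell-3\le3\ell/2$, or $2\ell-3\le5\ell/3$ with $6\mid\ell$. Both are impossible.

In (β), the two points $y,y'$ with a fixed point contribute at least $\ell-1$ to $\sum\varepsilon_x$. So the third is homogeneous, of index $d\le3$. Since $R_y+R_{y'}\le\varepsilon_y+\varepsilon_{y'}\le\ell$, Riemann–Hurwitz gives $\ell/d\le3$. Hence $\ell=9$, $R_y+R_{y'}=9$, and $\varepsilon=R$ at both points. By Lemma 2(a), each has type $[2^4]$, $[4^2]$ or $[8]$, with $R=4$, $6$ or $7$. No two of these values sum to $9$.

So Case I does not occur.

**Case II: there is no transposition, and some $a_{x_0}\ge4$.** By Lemma 2(b), the other points have total $\varepsilon$ at most $8-2N$.

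Suppose three of them have $d_x>1$. Then $N=4$, all the other points are homogeneous, and $\varepsilon_{x_0}=2\ell-8$. So there are exactly three other points, each of index $2$, and $L$ is of Lattès type by Lemma 2(b).

Otherwise some point $y\ne x_0$ has $d_y=1$. Then $\varepsilon_y\ge3$ and $N\le2$. If there were a second such point, we would have $\ell=7$. Both points would have $\varepsilon=3$, hence $a\le1$ and $R\ge3$, and a further point would be homogeneous. This would give $\sum R_x\ge2+3+3+6>12$.

So exactly two points have $d_x>1$, and $N$ is the gcd of their values. The inequality $(\ell-1)/2\le\varepsilon_y\le8-2N$ leaves
$$(\ell,N)=(8,2),\ (10,1),\ (12,1).$$
In each case $\varepsilon_y<\ell-2$, so $a_y\le1$ and $R_y\ge\ell/2$.

For $\ell=10$ we get $\sum R_x\ge2+5+5+8>18$. For $\ell=8$ or $12$, Lemma 2(c) gives $R_y=\varepsilon_y=\ell/2$. By (2) and $d_y=1$, the indices at $y$ are then $3,2,\dots,2,1$. This contradicts the equality condition in Lemma 2(a).

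**Case III: all $a_x\le3$.** Here $\varepsilon_x\ge a_xR_x\ge a_x(\ell-3)/2$. So (4) gives $\sum a_x\le6$. By (5), $r(L)=4$ and $w\le2$.

If $w=2$, then $\sum\varepsilon_x\ge3(\ell-3)\ge2\ell-2$. The first inequality is strict. Indeed, a point with an index at least $3$ has $R_x>(\ell-3)/2$, and it has $\varepsilon_x>0$ because $w\le2$ prevents it from being homogeneous. This contradicts (4).

If $w=1$, the point with an index $3$ also has an index $2$. That pair contributes an extra $3$, so $\sum\varepsilon_x\ge5(\ell-3)/2+3>2\ell-2$.

Therefore $w=0$, and $L$ is of Lattès type.

**Degrees at most $6$.** We have $\ell\ge3$, and $\ell=3$ gives Lattès type. For the other degrees, the values of $(R,\varepsilon)$ are as follows.

| $\ell$ | $[2]$ | $[2^2]$ | $[3]$ | $[4]$ | $[3,2]$ | $[5]$ | $[2^3]$ | $[3^2]$ | $[4,2]$ | $[6]$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 4 | 1,2 | 2,0 | 2,2 | 3,0 | | | | | | |
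| 5 | 1,3 | 2,2 | 2,4 | 3,3 | 3,3 | 4,0 | | | | |
| 6 | 1,4 | 2,4 | 2,6 | 3,6 | 3,6 | 4,4 | 3,0 | 4,0 | 4,2 | 5,0 |

For $\ell=4$, (4) permits at most three transpositions and excludes $[3],[3],[2],[2]$. This leaves types 1, 2 and Lattès type.

For $\ell=5$, (4) implies $\sum(\varepsilon_x-R_x)\le0$. With a $5$-cycle this forces type 3. Without one, it forces four points of type $[2^2]$.

For $\ell=6$, a point with $d_x=1$ has $\varepsilon_x\ge4$, so there are at most two such points. Three points with $d_x>1$ would all have type $[2^3]$, since $\sum R_x=10$. That would give $N=4\nmid6$. So there are exactly two points of each kind, and $N\le2$ by (4).

If $N=2$, the points with $d_x>1$ are homogeneous and the other two have $\varepsilon=4$. This gives Lattès type or type 7. If $N=1$, the points with $d_x>1$ are $[3^2]$ together with $[4,2]$ or $[2^3]$. This gives types 4, 5 and 6. ∎

**Lemma 6.** Each extension in the conclusion of Proposition 5 has a piece with $q=0$, on which the four local monodromies have the following orders.

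| Lattès | 1 | 2 and 6 | 3 | 4 | 5 | 7 |
|---|---|---|---|---|---|---|
| 2,2,2,2 | 4,2,2,2 | 2,3,2,2 | 5,2,2,2 | 4,3,2,2 | 2,3,3,2 | 6,2,2,2 |

An extension of type 6 contains the unique cubic extension of type $[2],[3],[2]$ over $x_1,x_2,x_3$.

*Proof.* For types 1–5 and 7, take $V_L$ and use Lemma 3 and the table of values of $\varepsilon$.

For Lattès type, (5) and parity show that $(a_x)$ is $(1,1,1,1)$, $(2,2,0,0)$ or $(4,0,0,0)$, up to order. In each case $P_F$ has these same traces. So the four involutions have trace zero on $V_L$, and $q(V_L)=0$.

For type 6, take $U$. If there were one block, Lemma 3 would give $q(U)=-2$, whereas Lemma 4 would give $q(U)\ge6-4$. If there were two blocks, $\sigma_{x_2},\sigma_{x_3},\sigma_{x_4}$ would preserve both, contradicting transitivity.

So there are three blocks. They define a cubic subfield unramified at $x_4$, whose type is forced by Riemann–Hurwitz. The traces on $U$ are therefore $-1,0,1,1$. Thus $U$ has the same local eigenvalues as the piece chosen for type 2, and $q(U)=0$. ∎

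### 3.3. The classification

Let $(L,M)$ have genus zero, with $r(L),r(M)\ge4$. Then $g_L=g_M=0$. The representation $(P_L\ominus\mathbf1)\otimes(P_M\ominus\mathbf1)$ has no invariants and has $h=0$. By (1) and additivity, $h(V\otimes W)=0$ for all pieces $V$ of $L$ and $W$ of $M$.

By Proposition 5 and Lemma 6, each field has a piece with $q\ge0$. Lemma 1 then shows that neither has a piece with $q>0$. So both fields appear in Proposition 5. Lemma 1 also shows that the pieces chosen in Lemma 6 have the same $\pi_x$ for every $x$.

In particular, the branch points coincide. The orders in Lemma 6 show that the two types agree up to numbering, except that types 2 and 6 may be paired.

In types 1–5 and 7, the eigenvalues on the chosen piece determine the cycle type at each point. In type 6 they determine everything except which of $x_3,x_4$ carries the transposition.

Two fields of type 7 with the same numbering share a quadratic subfield. Two of type 6 with the same numbering share a cubic subfield. In neither case is the tensor product a field. What remains is the list in Theorem A.

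### 3.4. Existence

We use Riemann's existence theorem and multiply permutations from left to right. The table gives $\sigma_{x_2},\sigma_{x_3},\sigma_{x_4}$, and $\sigma_{x_1}$ is the inverse of their product. Put $\gamma=(123)(456)$.

| types | $L$ | $M$ |
|---|---|---|
| (1,1) | $(12),\ (23),\ (34)$ | $(12),\ (13),\ (14)$ |
| (2,2) | $(123),\ (12),\ (14)$ | $(123),\ (24),\ (12)$ |
| (3,3) | $(12)(34),\ (23),\ (45)$ | $(12)(34),\ (23),\ (25)$ |
| (4,4) | $\gamma,\ (14),\ (13)$ | $\gamma,\ (14),\ (26)$ |
| (5,5) | $\gamma,\ (345),\ (14)$ | $\gamma,\ (153),\ (45)$ |
| (6,6′) | $\gamma,\ (24)(36),\ (15)$ | $\gamma,\ (15),\ (13)(45)$ |

In each of the first five rows, both triples generate the full symmetric group. They are not conjugate, since some product of two entries has different cycle types in the two triples.

If the irreducible representations $P_L\ominus\mathbf1$ and $P_M\ominus\mathbf1$ were isomorphic, the two monodromy maps would have the same kernel. They would then differ by an automorphism of the symmetric group preserving transpositions, and such an automorphism is inner. So $L\otimes_KM$ is a field.

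For types 6 and 6′, the nontrivial constituents are a two-dimensional one from the cubic subfield and the three-dimensional $U$. The latter is faithful for the monodromy group. The two-dimensional constituents differ because their branch points differ. The three-dimensional ones differ because $\sigma_{x_3}\sigma_{x_4}$ has orders $2$ and $4$. Neither is isomorphic to the constituent of type 2, because their images contain $(\mathbb Z/2)^3$ and the symmetric group on four letters does not. So the patterns $(6,6')$ and $(2,6)$ also give fields.

In all seven cases the triple sum in (3) equals $2m-2$, so the genus is zero. ∎

## 4. Proof of Theorem B

Assume $m\ge\ell$ and put $T=r-3\ge2$. We must show
$$2g\ \ge\ \frac{T^2}{T+2}\,m-2T.\tag{6}$$
The idea is to split the ramification data of $M$ into $m$ signatures and estimate each separately.

### 4.1. Splitting into signatures

For a representation $V$ of dimension $n$ and a signature $f$, define
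$$\Psi_V(f)=\sum_x\frac{\operatorname{codim}V^{\sigma_x^{f_x}}}{f_x},\qquad\Phi_V(f)=\Psi_V(f)-n\chi(f).$$

For each $x$, list the ramification indices of $M$ in decreasing order, writing each index $e$ exactly $e$ times. This gives numbers $f^1_x\ge\dots\ge f^m_x$, and hence signatures $f^1,\dots,f^m$. Note that $f^1=f^2$ and $|f^1|=r(M)$.

An $e$-cycle of $\sigma_x$ on the sheets of $M$ contributes $\dim V^{\sigma_x^e}$ to $\dim(V\otimes P_M)^{\sigma_x}$. Therefore
$$\sum_i\chi(f^i)=2-2g_M,\qquad\sum_i\Phi_V(f^i)=h(V\otimes P_M).\tag{7}$$
These two identities hold for any extension in place of $M$.

**Lemma 7.** There is a representation $V$ of dimension $n$, with $2\le n\le\ell$, such that:

1. $h(V\otimes P_M)\le2g$.
2. $R_x(V)\ge1$ at every branch point of $L$. If $n\ge5$ and $R_x(V)=1$, then $R_x=1$.
3. $\Phi_V(f)\ge-2$ for all $f$, and $\Phi_V(f)\ge0$ for spherical $f$.

*Proof.* Directly from the definitions,
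$$\Phi_{P_L}(f)=2g_L-2+\sum_x\sum_j\Bigl(1-\frac{\gcd(e_j,f_x)}{f_x}\Bigr)\ge2g_L-2.$$
So if $g_L\ge1$, we may take $V=P_L$.

Suppose $g_L=0$. Inside an algebraic closure of $K$, let $L_0$ be the compositum of the fields $L\cap F_f$, over all spherical $f$. We will use the inequality
$$R_x(P_{E'})\ge[E':E]\,R_x(P_E)\qquad(E\subset E').\tag{8}$$
It holds because at most $[E':E]$ cycles lie above each cycle. The same is true for any element of $\Gamma$ in place of $\sigma_x$.

We claim $L_0\ne L$. Suppose otherwise, and let $u$ be the largest degree of a field $L\cap F_f$. Every branch point of $L$ ramifies in one of these fields, so it has $R_x/\ell\ge1/u$ by (8). A field $L\cap F_f$ of degree $u$ has at most three branch points, and they contribute at least $2-2/u$ to $\sum R_x/\ell$. There are at least two more branch points. Hence $\sum R_x/\ell\ge2$, contradicting $g_L=0$.

Put $k=[L:L_0]\ge2$ and $V=P_L\ominus P_{L_0}$. Since $2\ell-2\ge5$, we have $n\ge\ell/2\ge2$.

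*Property 1.* We have $h(V\otimes P_M)=2g-2g_{L_0\otimes M}\le 2g$.

*Property 2.* We have $R_x(V)=R_x-R_x(P_{L_0})$, which is positive at branch points by (8). Suppose $R_x(V)=1<R_x$. Then (8) forces $k=2$ and $R_x(P_{L_0})=1$, and so $[L_0:K]=n$.

By (8) again, $x$ is unramified in every proper subextension of $L_0$. Hence $L_0\subset F_f$ for a single spherical $f$. The $n-2$ unramified places of $L_0$ over $x$ all ramify in $F_f/L_0$. A Galois extension of genus zero has at most three branch points, so $n\le5$.

If $n=5$, the monodromy group of $L_0$ is transitive of degree $5$ and contains a transposition, so it is the full symmetric group. That group is not a quotient of a finite subgroup of $\mathrm{PGL}_2(\mathbb C)$. Hence $n\le4$.

*Property 3.* Applying (8) to the elements $\sigma_x^{f_x}$ gives $\Phi_{P_L}\ge k\Phi_{P_{L_0}}$. Therefore $\Phi_V\ge(1-1/k)\Phi_{P_L}\ge-2$.

Now let $f$ be spherical. The algebras $L\otimes_K F_f$ and $L_0\otimes_K F_f$ have the same number of field factors, namely $[L\cap F_f:K]$. Hence $V\otimes P_{F_f}$ has no invariants. By (7) and (1),
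$$[F_f:K]\,\Phi_V(f)=h(V\otimes P_{F_f})\ge0.\qquad∎$$

Fix this $V$, and write $\Phi=\Phi_V$, $\Psi=\Psi_V$ and $H=h(V\otimes P_M)$. Clearly
$$\Psi(f)\ge\sum_{x:\,f_x=1}R_x(V).\tag{9}$$

### 4.2. Two easy cases

Note that $T-1\ge T^2/(T+2)$, because $T\ge2$.

**Suppose $n\le T+2$.** Apply (7), (9) and $b_x\ge m-2S_x$ at $r$ branch points of $L$. This gives
$$H\ge n(2g_M-2)+rm-2(2m-2+2g_M)\ge(T-1)m+4-2n.$$
Since $4-2n\ge-2T$, (6) follows.

**Suppose $n\ge T+3$, and $L$ has $T+1$ branch points with $R_x=1$.** Let $S$ be the sum of $S_x$ over these points. The two versions of (3) give
$$2g-2\ge-2\ell+(T+1)m-2S,\qquad2g-2\ge-2m+(\ell-2)S.$$
Average them with weights $1-2/\ell$ and $2/\ell$. Since $m\ge\ell\ge T+3$,
$$2g-2\ge(T-1)m+\frac{2m}{\ell}(\ell-T-3)-2\ell+4\ge(T-1)m-2T-2.$$
Again (6) follows.

### 4.3. The main case

We may now assume that $n\ge T+3\ge5$, and that at most $T$ points have $R_x=1$. By (9) and Lemma 7,
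$$\Psi(f)\ge T+3-|f|\ \text{ for all }f,\qquad\Psi(f)\ge T+2\ \text{ if }|f|\le2.\tag{10}$$
Define
$$s(f)=2\Phi(f)+T\Psi(f)-T^2=(T+2)\Psi(f)-2n\chi(f)-T^2.$$
By (7),
$$(T+2)H=T^2m-Tn(2-2g_M)+\sum_is(f^i).\tag{11}$$

We claim that $s(f)\ge0$ for every signature. There are four cases, each using (10).

* If $f$ is spherical, then $\Phi\ge0$ and $\Psi\ge T$.
* If $f$ is bad, then $s\ge-4+T(T+2)-T^2\ge0$.
* If $\chi(f)\le0$ and $|f|\le4$, then $s\ge(T+2)(T-1)-T^2\ge0$.
* If $|f|\ge5$, then $-2\chi(f)\ge|f|-4$. So $s\ge(T+2)(T+3-|f|)+n(|f|-4)-T^2\ge T-2$.

If $g_M\ge1$, then (6) follows at once from (11).

Suppose $g_M=0$. The numbers $\chi(f^i)$ sum to $2$, each is at most $2$, and the first two are negative. So at least two are positive.

Let $f$ be one of the $f^i$ with $\chi(f)>0$. We have $f\le f^1$ pointwise and $|f^1|\ge T+3$. Hence
$$-2\chi(f^1)\ge T+3-|f|-2\chi(f).$$
Using $\Psi(f^1)\ge0$ and $n\chi(f)=\Psi(f)-\Phi(f)$, we obtain
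$$s(f^1)+s(f)\ge Tn-T(T+2)+X(f),\tag{12}$$
where
$$X(f)=(3-|f|)\,n+4\Phi(f)+(T-2)(\Psi(f)-T).$$

If $f$ is spherical, then $X(f)\ge0$. If $f$ is bad, then
$$X(f)\ge(3-|f|)n-8+2(T-2),$$
which is nonnegative when $T\ge3$ or $|f|=1$.

The remaining case is $T=2$, with $f$ bad and $|f|=2$. Then $\chi(f)\le\frac12+\frac13$, so $\Phi(f)\ge\max(-2,\,4-5n/6)$. As $n$ is an integer,
$$X(f)\ge\max(n-8,\ 16-7n/3)\ge-\tfrac13.$$

Now pair $f^1$ and $f^2=f^1$ with two terms $f^i,f^j$, $i\ne j$, that have positive $\chi$. Insert (12) twice into (11), and discard the other terms, which are nonnegative.

For $T\ge3$ this gives $(T+2)H\ge T^2m-2T(T+2)$. For $T=2$ it gives $H\ge m-4-\frac16$, and so $H\ge m-4$ because $H$ is an integer. Since $2g\ge H$, this proves (6).

### 4.4. Sharpness

Let $r=2p+3$ with $p\ge1$. Let $N\ge4$ be even and divisible by $p+1$. Let $G$ be the dihedral group of order $N$, with generators of orders $2,2,N/2$ and product $1$. Take the sets of sheets
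$$\Omega_L=\{*\}\sqcup\bigl(G\times\{1,\dots,p\}\bigr),\qquad\Omega_M=G\times\{0,\dots,p\}.$$

At three branch points, let the three generators act by translation, fixing $*$. For each $i=1,\dots,p$, add two consecutive branch points. At both of them the monodromy is the transposition of $*$ and $(1,i)$ on $\Omega_L$, and the transposition of $(1,0)$ and $(1,i)$ on $\Omega_M$.

Both tuples are transitive and have product $1$. By Riemann–Hurwitz they define extensions of genus zero, each with $r$ branch points. The degrees $\ell=pN+1$ and $m=(p+1)N$ are coprime, so $L\otimes_KM$ is a field.

Apply (3) with $L$ and $M$ interchanged. The first three points contribute $0$, and each of the others contributes $m-2$. Thus $2g-2=-2\ell+2p(m-2)$, that is,
$$g=p^2N-2p.$$
This is equality in Theorem B. For $p=1$ we get $g=N-2$ and $m=2g+4$, for every even $g\ge2$. ∎

## 5. Proof of Theorem C

**Upper bounds.** Let $r=\min(r(L),r(M))$. Theorem A gives $r\le4$ when $g=0$.

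Apply (3) with $M=L$. At each branch point, $a_xR_x\ge a_x\ge\ell-2R_x$. Hence
$$q(P_L)\ge2r(L)-8+(\ell-2)\bigl(r(L)-6+2g_L\bigr).\tag{13}$$
If $r\ge6$, then $q(P_L),q(P_M)\ge4$, and Lemma 1 gives $2g-2\ge4$. So $r\le5$ for $g\le2$.

It remains to show that $r\ge7$ implies $r\le2\lfloor g/2\rfloor+2$. Assume $\ell\le m$.

* Suppose $\ell\ge3$. The last term of (13) is at least $3$: either $g_L\ge1$, or $g_L=0$ and then $\ell\ge5$. The same holds for $M$. Lemma 1 gives $2g-2\ge2r-5$, so $r\le g+1$.
* Suppose $\ell=2<m$. Then $r(L)=2g_L+2\ge8$. By (3), $2g-2\ge3(r(L)-4)\ge2r(L)-4$. Again $r\le g+1$.
* Suppose $\ell=m=2$. The two branch sets are distinct and have even size. By Riemann–Hurwitz their union has $g+3$ elements. So $r$ is even and $r\le g+2$.

**Examples.** Theorem A gives $r=4$ in genus $0$. Section 4.4, with $p=1$ and $N=4$, gives $r=5$ in genus $2$.

For genus $3$, take the two quartic extensions of genus zero with monodromy
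$$(12),(34),(12),(34),(13),(13)\qquad\text{and}\qquad(12),(34),(13),(13),(12),(34).$$
For genus $1$, replace the first two entries of each tuple by their product.

In both cases the two tuples generate the full symmetric group and are not conjugate. So the tensor product is a field, as in §3.4. By (3), $2g-2=-8+12$ with six branch points, and $2g-2=-8+8$ with five.

For $g\ge4$, fix a set of $g+3$ points and take two quadratic extensions. If $g$ is even, let them be branched at two different subsets of size $g+2$. If $g$ is odd, let them be branched at the whole set and at a subset of size $g+1$. Their tensor product is a field of genus $g$, and $r=2\lfloor g/2\rfloor+2$. ∎
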